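\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CW}{\mathcal{W}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Sigma Invariants of Direct Products over an Arbitrary Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A formula is proved for the homological Bieri-Neumann-Strebel-Renz invariants of a direct product over $\BZ$, and indeed over any ring. Its terms are indexed by valuations on $\BZ$. The trivial valuations give the joins known from the case of a field, while the $p$-adic valuations give sets which need not be joins. Over $\BZ$ none of these can be left out. It follows that the classical Product Conjecture holds over every ring in dimensions $\leq 3$, and holds in a dimension $\geq 4$ precisely over $\BQ$-algebras and rings of prime power characteristic. The examples include a group which is of type $FP$ over every field but not of type $FP_2$ over $\BZ$.
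\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

A \emph{character} of a group $G$ is a homomorphism $\chi:G\to\BR$. We write $[\chi]$ for the open ray through a non-zero character, and $S(G)$ for the set of these rays. For $X\subseteq\Hom(G,\BR)$, the set of rays through the non-zero members of $X$ is $[X]$.

Throughout, $R$ is an associative ring with $1\neq0$, not necessarily commutative, and modules are left modules. Let $G$ have type $FP_n(R)$, and put $G_\chi=\{g\mid\chi(g)\geq0\}$. The \emph{$\Sigma$-invariants} of \cite{BNS,BR} are
$$\Sigma^n(G;R):=\{[\chi]\in S(G)\mid R\text{ is of type }FP_n\text{ over }RG_\chi\}.$$
A superscript $c$ denotes the complement in $S(G)$. Characters of $G\times H$ are written $(\chi,\chi')$ or $\chi+\chi'$, and the \emph{join} of $P\subseteq S(G)$ and $Q\subseteq S(H)$ is $P*Q=P\cup Q\cup\{[\chi+\chi']\mid[\chi]\in P,\ [\chi']\in Q\}$. The {\bf Direct Product Formula} in dimension $n$ is the assertion
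\begin{equation}\label{DPF}
\Sigma^n(G\times H;R)^c=\bigcup_{i=0}^n\Sigma^i(G;R)^c*\Sigma^{n-i}(H;R)^c .
\end{equation}

The inclusion $\subseteq$ is due to Meinert; see \cite{Gehrke}. Bieri and Geoghegan \cite{BG} proved \eqref{DPF} when $R$ is a field. They also proved it for $R=\BZ$ when the integral and rational invariants of the factors agree. Sch\"utz \cite{Schutz} showed that over $\BZ$ it holds for $n\leq3$ and fails for $n\geq4$. These results do not say what $\Sigma^n(G\times H;\BZ)$ is in general. This paper answers that question.

The answer involves the \emph{valuations} on $\BZ$. These are the functions $v:\BZ\to[0,\infty]$ with $v(0)=\infty$, $v(1)=0$, $v(ab)=v(a)+v(b)$ and $v(a+b)\geq\min\{v(a),v(b)\}$. Let $V$ be the set of them. By Ostrowski's theorem they are as follows, and each induces a valuation on a complete field $K_v$:
\begin{itemize}
\item $v_0$, which is $0$ on all non-zero integers, with $K_v=\BQ$;
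\item $v_{p,c}=c\cdot\ord_p$ for $p$ prime and $0<c<\infty$, with $K_v=\BQ_p$;
\item $v_{p,\infty}$, which is $\infty$ on $p\BZ$ and $0$ elsewhere, with $K_v=\BF_p$.
\end{itemize}
The valuations relevant to $R$ are those which respect divisibility in $R$:
$$V(R):=\{v\in V\mid v(a)\geq v(b)\text{ whenever }a,b\in\BZ\text{ and }a\cdot1\in bR\}.$$
Thus $V(\BZ)=V$, while for a field $V(R)$ is a single point.

Let $\Lambda_v(G,\chi)$ be the ring of formal sums $\sum_{g\in G}a_gg$ with $a_g\in K_v$ such that, for each $t\in\BR$, only finitely many $g$ satisfy $v(a_g)+\chi(g)\leq t$. Define
$$\Delta^n(G;v):=\{\chi\in\Hom(G,\BR)\mid H_i(G;\Lambda_v(G,\chi))\neq0\text{ for some }i\leq n\}.$$
This set always contains $0$. For $p$-adic $v$ it need not be a union of rays. Our main result is:

\begin{theorem}\label{Main}
Let $R$ be any ring and let $G$ and $H$ have type $FP_n(R)$. Then
$$\Sigma^n(G\times H;R)^c=\bigcup_{v\in V(R)}\ \bigcup_{i=0}^n\big[\Delta^i(G;v)\times\Delta^{n-i}(H;v)\big].$$
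\end{theorem}

When $R$ is a field this is the theorem of Bieri and Geoghegan. Over the integers it takes the following form.

\begin{cor}\label{CorZ}
If $G$ and $H$ have type $FP_n(\BZ)$ then
\begin{align*}
\Sigma^n(G\times H;\BZ)^c={}&\bigcup_{k}\ \bigcup_{i=0}^n\Sigma^i(G;k)^c*\Sigma^{n-i}(H;k)^c\\
&\cup\ \bigcup_{p}\ \bigcup_{i=0}^n\big[\Delta^i(G;\ord_p)\times\Delta^{n-i}(H;\ord_p)\big],
\end{align*}
where $k$ runs over the prime fields and $p$ over the primes.
\end{cor}

\begin{proof}
If $v$ is $v_0$ or $v_{p,\infty}$ then, by Theorem \ref{Sikorav} below, $\Delta^i(G;v)$ consists of $0$ and the rays in $\Sigma^i(G;K_v)^c$. So these $v$ contribute the joins. Since $\Delta^i(G;cv)=c\,\Delta^i(G;v)$, all the $v_{p,c}$ with $c$ finite contribute the same set as $\ord_p$.
\end{proof}

This also settles the homotopical problem. For groups of type $F_n$, a theorem of Meier, Meinert and VanWyk (see \cite[Theorem 1.1]{BG}) says that the homotopical invariant satisfies
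$$\Sigma^n(G\times H)^c=\Sigma^n(G)^c\cup\Sigma^n(H)^c\cup\Sigma^n(G\times H;\BZ)^c,$$
and Corollary \ref{CorZ} supplies the last term.

Next, we determine exactly when \eqref{DPF} is true.

\begin{theorem}\label{Rings}
The Direct Product Formula holds in dimension $n$ for all groups of type $FP_n(R)$ if and only if $n\leq3$, or $R$ is a $\BQ$-algebra, or the characteristic of $R$ is a prime power. In all other cases it fails for a pair of groups of type $F$.
\end{theorem}

Here \emph{type $F$} means having a finite classifying space. The following two theorems show that Corollary \ref{CorZ} cannot be simplified.

\begin{theorem}\label{Sharp}
For each $v\in V$ there are a group $T$ of type $F$ and a point of $\Sigma^4(T\times T;\BZ)^c$ which, in the formula of Theorem \ref{Main}, is contributed only by the positive multiples of $v$. So no prime field and no prime can be omitted from Corollary \ref{CorZ}.
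\end{theorem}

\begin{theorem}\label{NoJoin}
There are a group $G$ of type $F$ and an epimorphism $\chi:G\to\BZ$ with these properties.
\begin{enumerate}
\item $[\pm\chi]\in\Sigma^n(G;k)$ for every $n$ and every field $k$, but $[\chi]\notin\Sigma^2(G;\BZ)$. Hence $\ker\chi$ has type $FP$ over every field but not type $FP_2(\BZ)$.
\item For $n\geq4$ and $r,s>0$, the point $[(r\chi,s\chi)]$ lies in $\Sigma^n(G\times G;\BZ)^c$ if and only if $r=s$. In particular $\Sigma^n(G\times G;\BZ)^c$ is not a union of joins.
\end{enumerate}
\end{theorem}

R. Kropholler \cite{RK} constructed groups of type $FP_2$ over all fields but not over $\BZ$, and raised the question of versions for $FP_n$ and $FP$. Part (1) provides these. As a further application, Corollary \ref{Powers} finds the finiteness length, over any ring, of the kernel of $\chi+\dots+\chi$ on a direct power.

Several ideas used here have earlier sources. Bieri and Groves \cite[Theorem 8.1]{BGr} described the $\Sigma$-invariant of a module over an abelian group as a union over the valuations of the ground ring. Our Theorem \ref{LocalGlobal} is a counterpart for arbitrary groups in all dimensions. Valued fields give upper bounds for $\Sigma^n$ in work of Suciu \cite{Suciu} and of Liu and Liu \cite{LL}, and the latter paper shows that $p$-adic valuations improve such bounds. The passage to Novikov homology is Sikorav's \cite{Sikorav}. Proposition \ref{Eigen} is in the spirit of Berkovich's proof that a Banach ring has non-empty spectrum \cite{Berk}. Our examples are graph-wreath products in the sense of \cite{KM}, and their analysis is an equivariant form of the known one for right-angled Artin groups \cite{BB,MMVW,PS}.

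\section{Valuations on modules}\label{Val}

We treat two kinds of coefficients together. Either $A$ is a ring $R$, and we put $v_A(0)=\infty$ and $v_A(a)=0$ for $a\neq0$; or $A=K_v$ and $v_A=v$. Given a character $\chi$ of $G$, possibly zero, define on $AG$
$$\nu\Big(\sum a_gg\Big):=\min_g\,\{v_A(a_g)+\chi(g)\}.$$
Then $\nu(\lambda\mu)\geq\nu(\lambda)+\nu(\mu)$. The completion of $AG$ with respect to $\nu$ is a ring $\Lambda=\Lambda_A(G,\chi)$. For $A=R$ it is the usual Novikov ring, and for $A=K_v$ it is $\Lambda_v(G,\chi)$. If $\nu(\lambda)>0$ then $1-\lambda$ is invertible by the geometric series, and the same holds for square matrices whose entries have $\nu>0$.

A \emph{valuation} on a module $N$ over $A$, $AG$ or $\Lambda$ is a function $w:N\to\BR\cup\{\infty\}$ such that
\begin{align*}
w(0)&=\infty,\\
w(x+y)&\geq\min\{w(x),w(y)\},\\
w(\lambda x)&\geq\nu(\lambda)+w(x)
\end{align*}
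for all $x,y\in N$ and all scalars $\lambda$. Non-zero elements may have value $\infty$. The axioms force $w(gx)=\chi(g)+w(x)$, and for $A=K_v$ they force $w(ax)=v(a)+w(x)$.

Let $\widehat N$ be the Hausdorff completion of $N$. An element $x\in N$ has non-zero image in $\widehat N$ exactly when $w(x)<\infty$. If $N$ is a valued $AG$-module then the action extends by continuity, making $\widehat N$ a valued $\Lambda$-module. If $N$ is already a valued $\Lambda$-module then $N\to\widehat N$ is $\Lambda$-linear, because $AG$ is dense in $\Lambda$.

\begin{lemma}\label{Quot}
A non-zero $\Lambda$-module $M$ with generators $e_1,\dots,e_l$ has a valuation $w$ with $\min_jw(e_j)=0$.
\end{lemma}

\begin{proof}
Put $w(x)=\sup\{\min_j\nu(\lambda_j)\mid x=\sum\lambda_je_j\}$. This is a valuation and $w(e_j)\geq0$. If every $w(e_j)$ were positive, the column $e$ of generators would satisfy $e=\Theta e$ for a matrix $\Theta$ whose entries have $\nu>0$. Since $1-\Theta$ is invertible, this would give $M=0$.
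\end{proof}

For $A=R$ the axioms give only $w(ax)\geq w(x)$ when $a\in\BZ$. The next proposition improves this to an equation. It is the source of the valuations in Theorem \ref{Main}.

\begin{prop}\label{Eigen}
Let $M$ be a non-zero finitely generated $\Lambda_R(G,\chi)$-module. There exist $v\in V(R)$ and a valuation $w$ on $M$, not identically $\infty$, such that
$$w(ax)=v(a)+w(x)\quad\text{for all }a\in\BZ,\ x\in M.$$
\end{prop}

\begin{proof}
Let $\CW$ be the set of all valuations on $M$, with the topology of pointwise convergence in $(-\infty,\infty]$. Fix generators $e_1,\dots,e_l$ and put $h(w)=\min_jw(e_j)$. If $x=\sum\lambda_je_j$ then
\begin{equation}\label{bound}
w(x)\geq h(w)+\min_j\nu(\lambda_j).
\end{equation}
The axioms are closed conditions, so $\CW_0:=h^{-1}(0)$ is compact by \eqref{bound} and Tychonoff's theorem. It is non-empty by Lemma \ref{Quot}.

The set $\CW$ is stable under addition of real constants and under the pointwise minimum of two functions. It is also stable under the operators $(T_aw)(x):=w(ax)$ for $a\in\BZ$. These operators are continuous, they commute with one another and with the first two operations, and $T_aw\geq w$. Call a closed subset of $\CW$ a \emph{cone} if it meets $\CW_0$ and is stable under all these operations. By compactness and Zorn's lemma there is a minimal cone $\CC$.

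Fix $a\in\BZ$ and write $T=T_a$. For $c\in\BR$ put
$$\CC_c^+=\{w\in\CC\mid Tw\geq w+c\},\qquad\CC_c^-=\{w\in\CC\mid Tw\leq w+c\}.$$

\emph{Claim:} For each $c$, either $\CC_c^+=\CC$ or $\CC_c^-=\CC$.

\emph{Proof:} Both sets are closed and stable under the operations. By minimality it is enough to show that one of them meets $\CW_0$. Take $w\in\CC\cap\CW_0$ and let
$$u_k=\min_{0\leq j\leq k}(T^jw-jc)\in\CC,\qquad h_k=h(u_k)\leq0.$$
Then
\begin{equation}\label{rec}
u_k\geq u_{k+1}=\min\{w,\,Tu_k-c\}.
\end{equation}
Suppose the non-increasing sequence $(h_k)$ is bounded. By \eqref{bound} the $u_k$ converge to some $u\in\CC$ with $h(u)$ finite. By \eqref{rec} we have $u\leq Tu-c$, so $u-h(u)\in\CC_c^+\cap\CW_0$.

Otherwise $h_k\to-\infty$. Let $u\in\CC\cap\CW_0$ be a cluster point of the sequence $(u_k-h_k)$. By \eqref{rec},
$$u_k-h_k\geq\min\{w-h_k,\ T(u_k-h_k)-c\}.$$
Since $w-h_k\to\infty$ pointwise, we get $u\geq Tu-c$, so $u\in\CC_c^-$. This proves the Claim.

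Now define $v(a)=\sup\{c\mid\CC_c^+=\CC\}\in[0,\infty]$. Every $w\in\CC$ satisfies $Tw\geq w+v(a)$. By the Claim it also satisfies $Tw\leq w+c$ for all real $c>v(a)$. Hence $T_aw=w+v(a)$ for all $a\in\BZ$ and $w\in\CC$.

Choose $w\in\CC\cap\CW_0$ and $x\in M$ with $w(x)=0$. Then $v(a)=w(ax)$, and it follows that $v\in V$. If $a\cdot1=br$ with $b\in\BZ$ and $r\in R$, then $v(a)=v(b)+w(rx)\geq v(b)$. So $v\in V(R)$.
\end{proof}

\section{The depth of a character}\label{Depth}

With $A$ and $\Lambda$ as in Section \ref{Val}, the \emph{depth} of $\chi$ is
$$d_A(G,\chi):=\inf\{i\mid\Tor_i^{AG}(\Lambda,A)\neq0\}\in\{0,1,\dots,\infty\}.$$
We write $d_v$ when $A=K_v$. Thus $\Delta^n(G;v)=\{\chi\mid d_v(G,\chi)\leq n\}$. For $c>0$ we have $d_{cv}(G,c\chi)=d_v(G,\chi)$, since the two completions coincide.

The depth is $0$ if and only if $\chi=0$. Indeed, if $\chi=0$ the augmentation extends to $\Lambda\to A$, so $\Lambda\otimes_{AG}A\neq0$. If $\chi(g)>0$ then $1-g$ is a unit of $\Lambda$ which annihilates $A$, so $\Lambda\otimes_{AG}A=0$.

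The link with $\Sigma$-invariants is Sikorav's theorem \cite{Sikorav}. We use the form proved by Fisher \cite[Theorem 5.3]{Fisher} for arbitrary rings.

\begin{theorem}\label{Sikorav}
Let $G$ have type $FP_n(R)$ and let $\chi\neq0$. Then $[\chi]\in\Sigma^n(G;R)$ if and only if $d_R(G,\chi)>n$. \hfill$\square$
\end{theorem}

Let $\mathbf F$ be a free $AG$-resolution of $A$ and put $\mathbf C=\Lambda\otimes_{AG}\mathbf F$. For a $\Lambda$-module $N$, the complex $\Hom_\Lambda(\mathbf C,N)$ computes $H^*(G;N)$. These cohomology groups depend only on the $\BZ G$-module underlying $N$, which is what will allow us to change coefficients.

\begin{prop}\label{Detect}
Let $m=d_A(G,\chi)$.
\begin{enumerate}
\item $\mathbf C$ is homotopy equivalent to a complex $\mathbf P$ of projective $\Lambda$-modules which is zero in degrees $<m$.
\item If $m<\infty$ and $M:=H_m(\mathbf C)$, then $H^m(G;N)\cong\Hom_\Lambda(M,N)$ for every $\Lambda$-module $N$. If $G$ has type $FP_m(A)$ then $M$ is finitely generated.
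\item $m$ is the least degree in which some $\Lambda$-module has non-zero $G$-cohomology.
\end{enumerate}
\end{prop}

\begin{proof}
The complex $\mathbf C$ is free and is exact in degrees $<m$. By induction, for $i\leq m$ the cycles $Z_i$ form a direct summand of $C_i$, with a complement which maps isomorphically onto $Z_{i-1}$. So $\mathbf C$ is the direct sum of a contractible complex and $\mathbf P=(\cdots\to C_{m+1}\to Z_m\to0)$, where $\mathbf P=0$ if $m=\infty$. This gives (1) and the isomorphism in (2). If $F_m$ is finitely generated then so are $Z_m$ and $M$. For (3), cohomology vanishes below degree $m$ by (1), and $H^m(G;M)\neq0$ by (2).
\end{proof}

Depth one does not depend on the valuation:

\begin{prop}\label{One}
If $G$ is finitely generated and $[\chi]\notin\Sigma^1(G;\BZ)$, then $d_v(G,\chi)=1$ for all $v\in V$.
\end{prop}

\begin{proof}
Take a finite generating set containing an element $s$ with $\chi(s)>0$. The hypothesis means that the subgraph of the Cayley graph spanned by $G_\chi$ is disconnected \cite{BR}. Let $U$ be the vertex set of one component, and choose $a\in U$ and $b\in G_\chi-U$.

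Let $F_1\to F_0$ be the chain complex of the Cayley graph over $K_v$. Let $\delta$ be the coboundary of the indicator function of $U$. An edge on which $\delta$ is non-zero joins $G_\chi$ to its complement, so $\chi$ is bounded on the ends of such edges. Therefore $\sum a_ee\mapsto\sum a_e\delta(e)$ is a well defined continuous map $\phi:C_1\to K_v$. It vanishes on finite cycles, and hence by continuity on $\partial C_2$.

The rays $(as^j)_{j\geq0}$ and $(bs^j)_{j\geq0}$ lie in $U$ and in $G_\chi-U$ respectively. Together with a finite path from $a$ to $b$ they form a cycle $z\in C_1$ with $\phi(z)=-1$. So $H_1(\mathbf C)\neq0$.
\end{proof}

\section{Tensor products of valued modules}\label{Tensor}

Fix $v\in V$, write $K=K_v$, and take tensor products over $K$. Given vector spaces $N$ and $N'$ with valuations $w$ and $w'$, define on $N\otimes N'$
$$w''(z):=\sup\Big\{\min_j\big(w(x_j)+w'(x'_j)\big)\ \Big|\ z=\sum_jx_j\otimes x'_j\Big\}.$$
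This is a valuation. If linear endomorphisms $\phi$ and $\phi'$ raise $w$ and $w'$ by at least $c$ and $c'$, then $\phi\otimes\phi'$ raises $w''$ by at least $c+c'$. The following fact is standard.

\begin{lemma}\label{Cross}
$w''(x\otimes x')=w(x)+w'(x')$.
\end{lemma}

\begin{proof}
The inequality $\geq$ is clear, so we may assume $w(x)$ and $w'(x')$ are finite. There is a linear map $f:N\to K$ with $f(x)=1$ and $v(f(y))\geq w(y)-w(x)$ for all $y$. For $K=\BQ_p$ this is Ingleton's Hahn-Banach theorem \cite{Ingleton}. In the other cases, take any $f$ with $f(x)=1$ which vanishes on the subspace $\{y\mid w(y)>w(x)\}$. Choose $f'$ for $x'$ in the same way. If $x\otimes x'=\sum x_j\otimes x'_j$ then $1=\sum f(x_j)f'(x'_j)$, and so
$$0\geq\min_j\big(w(x_j)+w'(x'_j)\big)-w(x)-w'(x').\qedhere$$
\end{proof}

We write $a\equiv_nb$ to mean $\min\{a,n+1\}=\min\{b,n+1\}$. On $\{0,1,\dots,\infty\}$ this relation is compatible with sums and minima.

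\begin{prop}\label{Kunneth}
If $G$ and $H$ have type $FP_n(K_v)$ then, for all characters $\chi$ and $\chi'$,
$$d_v(G\times H,\chi+\chi')\equiv_nd_v(G,\chi)+d_v(H,\chi').$$
\end{prop}

\begin{proof}
Use the notation of Proposition \ref{Detect} for $(G,\chi)$, and the same notation with primes for $(H,\chi')$. The rings $\Lambda$ and $\Lambda'$ are commuting subrings of $\Lambda'':=\Lambda_v(G\times H,\chi+\chi')$. So any $\Lambda''$-module $N$ is a module over $\Lambda\otimes\Lambda'$. Since $\mathbf F\otimes\mathbf F'$ is a free resolution for $G\times H$, the groups $H^*(G\times H;N)$ are computed by
$$\Hom_{\Lambda\otimes\Lambda'}(\mathbf C\otimes\mathbf C',N)\simeq\Hom_{\Lambda\otimes\Lambda'}(\mathbf P\otimes\mathbf P',N).$$
The complex $\mathbf P\otimes\mathbf P'$ is zero in degrees $<m+m'$. By Proposition \ref{Detect}(3), the depth of $\chi+\chi'$ is at least $m+m'$.

It remains to prove equality when $m+m'\leq n$. The lowest homology module of $\mathbf P\otimes\mathbf P'$ is $M\otimes M'$, so
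$$H^{m+m'}(G\times H;N)\cong\Hom_{\Lambda\otimes\Lambda'}(M\otimes M',N).$$
The modules $M$ and $M'$ are non-zero and finitely generated. Give them the valuations of Lemma \ref{Quot}. Then $M\otimes M'$ is a valued $K[G\times H]$-module, so its completion $N$ is a $\Lambda''$-module. The map $M\otimes M'\to N$ is linear over $\Lambda$ and over $\Lambda'$ by continuity, and it is non-zero by Lemma \ref{Cross}. Thus $H^{m+m'}(G\times H;N)\neq0$, and Proposition \ref{Detect}(3) finishes the proof.
\end{proof}

\section{Change of coefficients}\label{Change}

Two facts follow directly from the definition of $V(R)$:
\begin{equation}\label{VR}
v_0\in V(R)\iff\operatorname{char}R=0,\qquad v_{p,\infty}\in V(R)\iff p\text{ is not a unit in }R.
\end{equation}
A prime which divides a non-zero characteristic is not a unit, so $V(R)$ is never empty.

\begin{lemma}\label{W}
Let $v\in V(R)$.
\begin{enumerate}
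\item There is a valued $K_v$-vector space $(W,w)$, with $w$ not identically $\infty$, on which $R$ acts $K_v$-linearly so that $w(ry)\geq w(y)$ for all $r\in R$, $y\in W$.
\item A group of type $FP_n(R)$ has type $FP_n(K_v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k$ be the prime field of $K_v$ and put $R_k=k\otimes_\BZ R$.

(1) If $v$ is $v_0$ or $v_{p,\infty}$ then $R_k\neq0$ by \eqref{VR}. Take $W=R_k$ with $w=0$ on non-zero elements.

If $v=v_{p,c}$ with $c$ finite, let $R'$ be the image of $\BZ_{(p)}\otimes R$ in $R_\BQ$. For $y\in R_\BQ$ put $w(y)=c\cdot\sup\{j\in\BZ\mid y\in p^jR'\}$. Then $w(ry)\geq w(y)$ for $r\in R$, and $w(ay)=v(a)+w(y)$ for $a\in\BQ$. Suppose $1\in pR'$. Then there are non-zero integers $a$ and $b$, with $p\nmid a$, such that $ab\cdot1\in pbR$. This is impossible because $v(ab)<v(pb)$. So $w(1)=0$, and we take $W$ to be the completion of $R_\BQ$.

(2) In every case we have seen that $R_k\neq0$. A free $RG$-resolution of $R$ splits over $R$, so it stays exact on tensoring with $k$. Hence $G$ has type $FP_n(R_k)$.

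Suppose we have a partial resolution $F_{j-1}\to\dots\to F_0\to k$ by finitely generated free $kG$-modules, with $j\leq n$, and let $Z$ be the kernel of its last map. By Schanuel's lemma $R_k\otimes_kZ$ is finitely generated over $R_kG$. So it equals $R_k\otimes_kZ'$ for some finitely generated submodule $Z'\subseteq Z$. Since $R_k\neq0$, we get $Z=Z'$. By induction $G$ has type $FP_n(k)$, and therefore type $FP_n(K_v)$.
\end{proof}

\begin{theorem}\label{LocalGlobal}
If $G$ has type $FP_n(R)$ then, for every character $\chi$,
$$d_R(G,\chi)\equiv_n\min_{v\in V(R)}d_v(G,\chi).$$
\end{theorem}

\begin{proof}
Write $\Lambda_R$ and $\Lambda_v$ for the completions. In each direction we construct a $G$-module which is a module over both.

Suppose $m:=d_R(G,\chi)\leq n$. Let $M$ be the non-zero finitely generated $\Lambda_R$-module of Proposition \ref{Detect}, and take $v\in V(R)$ and $w$ from Proposition \ref{Eigen}. If $v=v_{p,\infty}$, let $N=\widehat M$; this is annihilated by $p$. Otherwise $v$ is finite on non-zero integers, and $w(x/b):=w(x)-v(b)$ is a well defined valuation on $\BQ\otimes M$; let $N$ be the completion of $\BQ\otimes M$.

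In both cases $N$ is a complete valued module over $RG$ and over $K_vG$. So it is a $\Lambda_R$-module and a $\Lambda_v$-module, with the same $G$-action. The map $M\to N$ is $\Lambda_R$-linear and non-zero, so $H^m(G;N)\neq0$ by Proposition \ref{Detect}(2). Proposition \ref{Detect}(3), applied over $K_v$, gives $d_v(G,\chi)\leq m$.

Conversely, suppose $v\in V(R)$ and $m:=d_v(G,\chi)\leq n$. Now let $M$ be the $\Lambda_v$-module of Proposition \ref{Detect}. It is finitely generated by Lemma \ref{W}(2), so it carries the valuation of Lemma \ref{Quot}. Take $W$ from Lemma \ref{W}(1), and choose $y\in W$ of finite value. Let $N$ be the completion of $W\otimes_{K_v}M$, where $R$ acts on the first factor and $G$ on the second.

Again $N$ is a module over both $\Lambda_R$ and $\Lambda_v$. The map $M\to N$ given by $x\mapsto y\otimes x$ is $\Lambda_v$-linear, and it is non-zero by Lemma \ref{Cross}. So $H^m(G;N)\neq0$, and Proposition \ref{Detect}(3), applied over $R$, gives $d_R(G,\chi)\leq m$.
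\end{proof}

\section{Sigma invariants of products}\label{Products}

If $G$ and $H$ have type $FP_n(R)$ then so does $G\times H$. To see this, note that $RH=R[G\times H]\otimes_{RG}R$ has type $FP_n$ over $R[G\times H]$, and that $R$ is resolved by sums of copies of $RH$ which are finite in degrees $\leq n$.

We can now prove the product formula for any number of factors.

\begin{theorem}\label{Many}
Let $G_1,\dots,G_r$ have type $FP_n(R)$, and let $\chi_j$ be a character of $G_j$. Then
$$d_R(G_1\times\dots\times G_r,\ \chi_1+\dots+\chi_r)\equiv_n\min_{v\in V(R)}\ \sum_{j=1}^rd_v(G_j,\chi_j).$$
\end{theorem}

\begin{proof}
Apply Theorem \ref{LocalGlobal} to the product. Then, for each $v\in V(R)$, apply Proposition \ref{Kunneth} repeatedly. Its hypothesis holds by Lemma \ref{W}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Let $(\chi,\chi')\neq(0,0)$. By Theorems \ref{Sikorav} and \ref{Many}, the point $[\chi+\chi']$ lies in $\Sigma^n(G\times H;R)^c$ if and only if $d_v(G,\chi)+d_v(H,\chi')\leq n$ for some $v\in V(R)$. This says that $(\chi,\chi')\in\Delta^i(G;v)\times\Delta^{n-i}(H;v)$ for some $v\in V(R)$ and some $i$.
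\end{proof}

In terms of depth, the Direct Product Formula \eqref{DPF} says that
\begin{equation}\label{DPFdepth}
d_R(G\times H,\chi+\chi')\leq n\iff d_R(G,\chi)+d_R(H,\chi')\leq n.
\end{equation}
The implication $\Rightarrow$ is Meinert's inequality, and it follows from Theorems \ref{LocalGlobal} and \ref{Many}. The same theorems show that $\Leftarrow$ holds whenever a single $v\in V(R)$ minimizes both $d_v(G,\chi)$ and $d_v(H,\chi')$.

\begin{proof}[Proof of Theorem \ref{Rings}, the ``if'' part]
If $R$ is a $\BQ$-algebra then $1\in pR$ for all primes $p$, so $V(R)=\{v_0\}$. If $p^j=0$ in $R$ then every $v\in V(R)$ has $v(p)=\infty$, so $V(R)=\{v_{p,\infty}\}$. In both cases there is a common minimizer.

Now let $R$ be arbitrary, and suppose $d_R(G,\chi)+d_R(H,\chi')\leq n\leq3$. One summand, say $d_R(G,\chi)$, is at most $1$. If it is $0$ then $\chi=0$, and $d_v(G,\chi)=0$ for all $v$. If it is $1$ then $n\geq1$, so $G$ is finitely generated. Since $V(R)\subseteq V(\BZ)$, Theorem \ref{LocalGlobal} gives $d_\BZ(G,\chi)=1$. By Proposition \ref{One}, $d_v(G,\chi)=1$ for all $v$. In either case any minimizer for $\chi'$ is a common minimizer.
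\end{proof}

There is also a common minimizer when all the factors are the same. To draw the consequence we use the Bieri-Renz criterion (\cite[Theorem B]{BR}; see \cite{Fisher} for general $R$). It says that if $G$ has type $FP_n(R)$ and $\chi:G\to\BZ$ is onto, then $\ker\chi$ has type $FP_n(R)$ if and only if $[\chi]$ and $[-\chi]$ both lie in $\Sigma^n(G;R)$.

\begin{cor}\label{Powers}
Let $G$ have type $FP_\infty(R)$, and write $\chi^{(r)}=\chi+\dots+\chi$ on $G^r$. Then $d_R(G^r,\chi^{(r)})=r\cdot d_R(G,\chi)$. In particular, suppose $\chi:G\to\BZ$ is onto, with kernel of type $FP_{m-1}(R)$ but not $FP_m(R)$. Then $\ker\chi^{(r)}$ has type $FP_{rm-1}(R)$ but not $FP_{rm}(R)$.
\end{cor}

\begin{proof}
The equation follows from Theorems \ref{LocalGlobal} and \ref{Many}. The hypothesis on $\ker\chi$ says that the smaller of the depths of $\chi$ and $-\chi$ is $m$. So the smaller of the depths of $\chi^{(r)}$ and $-\chi^{(r)}$ is $rm$.
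\end{proof}

\section{Examples}\label{Examples}

All our examples come from one construction, which turns a finitely presented module into a group.

\begin{prop}\label{Realize}
Let $\Gamma$ be a group of type $F$, and let $\Theta:\BZ\Gamma^b\to\BZ\Gamma^a$ be a homomorphism of finitely generated free modules, with cokernel $M$. There are a group $G$ of type $F$ which retracts onto $\Gamma$, and an epimorphism $\beta:G\to\BZ$ vanishing on $\Gamma$, with the following property. Let $\psi$ be a character of $\Gamma$, pulled back to $G$, and let $\chi=\psi+s\beta$ with $s\neq0$. Then for every $v\in V$:
\begin{enumerate}
\item $d_v(G,\chi)\geq2$, with equality if and only if $\Lambda_v(\Gamma,\psi)\otimes_{\BZ\Gamma}M\neq0$;
\item $d_v(G,\chi)=\infty$ if $\Theta$ becomes invertible over $\Lambda_v(\Gamma,\psi)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathbf D$ be the chain complex $\BZ\Gamma^b\to\BZ\Gamma^a$, placed in degrees $2$ and $1$.

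\emph{Claim 1:} There is a flag complex $L$, on whose simplices $\Gamma$ acts freely with finitely many orbits, such that the augmented chain complex $\widetilde C_*(L)$ is quasi-isomorphic to $\mathbf D$ over $\BZ\Gamma$.

\emph{Proof:} Let $X$ be the universal cover of a finite $K(\Gamma,1)$. Attach $a$ circles at each point of one orbit of vertices. The resulting connected complex has first homology $\BZ\Gamma^a$. Attach $b$ free orbits of $2$-cells along loops which represent the images under $\Theta$ of the basis elements, and call the result $Y$. Then $C_*(Y,X)=\mathbf D$. Since $X$ is contractible, $\widetilde C_*(Y)\to\mathbf D$ is a quasi-isomorphism. The finite complex $\Gamma\backslash Y$ is homotopy equivalent to a finite simplicial complex, which is flag after barycentric subdivision. Let $L$ be the corresponding $\Gamma$-cover. It is flag, being a cover of a flag complex, and it is equivariantly homotopy equivalent to $Y$. This proves Claim 1.

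Let $A_L$ be the right-angled Artin group whose generators are the vertices of $L$, two of them commuting when they are adjacent. Put $G=A_L\rtimes\Gamma$. Let $\beta$ be $1$ on every vertex of $L$ and $0$ on $\Gamma$.

The universal cover of the Salvetti complex of $A_L$ is contractible, and $G$ acts on it with finitely many orbits of cells. The vertex stabilizers are conjugates of $\Gamma$, and all other cell stabilizers are trivial. Hence $G$ has type $F$ \cite[Section 7.3]{Geo}. The cellular chain complex $\mathbf E$ of this space resolves $\BZ$. It has $E_k=\BZ G\otimes_{\BZ\Gamma}\widetilde C_{k-1}(L)$ and
$$\partial(g\otimes\sigma)=\sum_j(-1)^jg(x_j-1)\otimes\sigma_j,$$
where $\sigma=[x_0,\dots,x_{k-1}]$ and $\sigma_j$ is the face which omits $x_j$. Write $\Lambda=\Lambda_v(G,\chi)$.

\emph{Claim 2:} $H_i(G;\Lambda)\cong H_{i-1}(\Lambda\otimes_{\BZ\Gamma}\mathbf D)$ for all $i$.

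\emph{Proof:} Let $\mathbf E'$ have the same modules as $\mathbf E$, with the boundary induced from $\widetilde C_*(L)$. The vertices of a simplex commute in $G$, so
$$\theta(g\otimes\sigma):=g\prod_{x\in\sigma}(x-1)\otimes\sigma$$
defines a $\BZ G$-chain map $\theta:\mathbf E\to\mathbf E'$. In degree $0$ it is the identity. In positive degrees the modules are free and $\theta$ is diagonal. Its diagonal entries are units of $\Lambda$, because $\chi(x)=s\neq0$ for each vertex $x$.

So $\theta$ induces isomorphisms on $\Tor_*^{\BZ G}(\Lambda,E_k)$ for every $k$. By the hyperhomology spectral sequence \cite[VII.5]{Brown} it induces an isomorphism $\Tor_*^{\BZ G}(\Lambda,\mathbf E)\cong\Tor_*^{\BZ G}(\Lambda,\mathbf E')$. The left side is $H_*(G;\Lambda)$. By Claim 1, $\mathbf E'$ is quasi-isomorphic to the free complex $\BZ G\otimes_{\BZ\Gamma}\mathbf D$, shifted up by one. This proves Claim 2.

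Statement (2) follows at once. It also follows that $d_v(G,\chi)\geq2$, with equality if and only if $\Lambda\otimes_{\BZ\Gamma}M\neq0$. Now $\Lambda_v(\Gamma,\psi)$ is a subring of $\Lambda$. It is also a direct summand of $\Lambda$ as a right $\BZ\Gamma$-module, the projection being restriction of a formal sum to $\Gamma$. So $\Lambda\otimes_{\BZ\Gamma}M$ is zero exactly when $\Lambda_v(\Gamma,\psi)\otimes_{\BZ\Gamma}M$ is zero. This gives (1).
\end{proof}

\begin{example}\label{ExA}
Take $\Gamma=1$, and let $\Theta:\BZ\to\BZ$ be multiplication by a prime $p$. Call the resulting group $B_p$. Then $d_v(B_p,\beta)=2$ if $v=v_{p,\infty}$, and $d_v(B_p,\beta)=\infty$ otherwise.
\end{example}

\begin{example}\label{ExB}
Take $\Gamma=\langle t\rangle$ infinite cyclic, and let $\Theta:\BZ\Gamma\to\BZ\Gamma$ be multiplication by $t-p$. Call the resulting group $G_p$. For $c\in\BR$ define $\psi_c$ by $\psi_c(t)=c$. Then for all $s\neq0$,
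\begin{equation}\label{Gp}
d_v(G_p,\psi_c+s\beta)=\begin{cases}2&\text{if }v(p)=c,\\ \infty&\text{otherwise.}\end{cases}
\end{equation}
Indeed, if $v(p)>c$ then $t-p=t(1-pt^{-1})$ is a unit of $\Lambda_v(\Gamma,\psi_c)$. If $v(p)<c$ then $t-p=-p(1-p^{-1}t)$ is a unit. If $v(p)=c$ then $t\mapsto p$ extends to a continuous ring homomorphism $\Lambda_v(\Gamma,\psi_c)\to K_v$ which kills $t-p$, so $\Lambda_v(\Gamma,\psi_c)\otimes_{\BZ\Gamma}M\neq0$.
\end{example}

\begin{example}\label{ExC}
To isolate $v_0$ we need a finitely presented module which is a non-zero rational vector space. Consider the relations
\begin{equation}\label{rels}
yx=1,\qquad h'h=1,\qquad e'e=1,\qquad hx=x(h+1),\qquad he=e.
\end{equation}
For $j\geq1$ they imply $hx^{j-1}e=jx^{j-1}e$, and hence
$$1=e'y^{j-1}h'hx^{j-1}e=j\cdot e'y^{j-1}h'x^{j-1}e.$$
So any ring containing elements which satisfy \eqref{rels} is a $\BQ$-algebra.

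The relations can be satisfied by endomorphisms of $U=\bigoplus_{j\geq1}U_j$, where each $U_j$ is a rational vector space of countably infinite dimension. Let $x$ map $U_j$ isomorphically onto $U_{j+1}$, let $h$ be multiplication by $j$ on $U_j$, and let $e$ map $U$ isomorphically onto $U_1$. Let $y$, $h'$ and $e'$ be left inverses of these. By a theorem of Zelinsky \cite{Zel}, every endomorphism of $U$ is a sum of two automorphisms.

Let $\Phi$ be free of rank $12$. Replace each of the six letters in \eqref{rels} by the sum of its own pair of free generators. Let $M$ be the quotient of the ring $\BZ\Phi$ by the five resulting relations. This ring is a $\BQ$-algebra, and it is non-zero because it acts on $U$.

The group $\Gamma=\Phi\times\Phi$ acts on $M$ by $(g,g')\cdot m=gmg'^{-1}$. The $\BZ\Gamma$-module $\BZ\Phi$ is finitely presented, being the permutation module on the cosets of the diagonal. So $M$ is finitely presented, and it is generated by $1$. Let $B_0$ be the group given by Proposition \ref{Realize}, and take $\psi=0$.

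For $v=v_0$ we have $\Lambda_v(\Gamma,0)=\BQ\Gamma$ and $\BQ\Gamma\otimes_{\BZ\Gamma}M=M\neq0$. For any other $v$ there is a prime $p$ with $v(p)>0$. Choose $\mu\in\BZ\Gamma$ with $p\mu\cdot1=1$ in $M$. Then $1-p\mu$ is a unit of $\Lambda_v(\Gamma,0)$ which kills the generator, so the tensor product is zero. Thus $d_{v_0}(B_0,\beta)=2$, and $d_v(B_0,\beta)>2$ for all $v\neq v_0$.
\end{example}

\begin{proof}[Proof of Theorem \ref{Sharp}]
Let $(T,\tau)$ be $(B_p,\beta)$, $(G_p,\psi_c+\beta)$ or $(B_0,\beta)$ according as $v$ is $v_{p,\infty}$, $v_{p,c}$ or $v_0$. Then $d_v(T,\tau)=2$, and $d_u(T,\tau)>2$ for all $u\neq v$. The point $[(\tau,\tau)]$ is contributed by $u$ in dimension $4$ if and only if $d_u(T,r\tau)\leq2$ for some $r>0$. Since $d_u(T,r\tau)=d_{u/r}(T,\tau)$, this happens if and only if $u$ is a positive multiple of $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{NoJoin}]
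Take $G=G_p$ and $\chi=\psi_1+\beta$. By \eqref{Gp}, for real $r\neq0$ the depth $d_v(G,r\chi)$ is $2$ if $v(p)=r$, and is $\infty$ otherwise.

If $k$ is a field and $v\in V(k)$, then $v(p)$ is $0$ or $\infty$. So Theorem \ref{LocalGlobal} gives $d_k(G,\pm\chi)=\infty$, whereas $d_\BZ(G,\chi)=2$. By the Bieri-Renz criterion, $\ker\chi$ has type $FP_\infty(k)$ but not type $FP_2(\BZ)$. It has finite cohomological dimension, so it has type $FP$ over $k$. This proves (1).

By Theorem \ref{Many}, the depth of $(r\chi,s\chi)$ over $\BZ$ is $4$ if some $v$ satisfies $r=v(p)=s$, and is $\infty$ otherwise. For $r,s>0$ such a $v$ exists exactly when $r=s$. A union of joins which contains $[(\chi,\chi)]$ contains every $[(r\chi,s\chi)]$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Rings}, the ``only if'' part]
Suppose $R$ is not a $\BQ$-algebra and its characteristic is not a prime power. Some prime $p$ is not a unit in $R$, so $v_{p,\infty}\in V(R)$ by \eqref{VR}. The characteristic of $R$ is either $0$ or divisible by a prime $q\neq p$. So $V(R)$ also contains $v_0$ or $v_{q,\infty}$, and both of these vanish at $p$.

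By Examples \ref{ExA} and \ref{ExB}, the depth $d_v(B_p,\beta)$ is $2$ when $v(p)=\infty$, the depth $d_v(G_p,\beta)$ is $2$ when $v(p)=0$, and these depths are infinite otherwise. Theorem \ref{LocalGlobal} gives $d_R(B_p,\beta)=d_R(G_p,\beta)=2$. Theorem \ref{Many} gives $d_R(B_p\times G_p,\beta+\beta)=\infty$. Thus \eqref{DPFdepth} fails for every $n\geq4$.
\end{proof}

\begin{remark}
The $p$-adic invariants can themselves be read off from integral $\Sigma$-invariants of products. Let $G$ have type $FP_{n+2}(\BZ)$. By Theorem \ref{Many} and \eqref{Gp},
$$\chi\in\Delta^n(G;\ord_p)\iff[(\chi,\psi_1+\beta)]\notin\Sigma^{n+2}(G\times G_p;\BZ).$$
So any data about $G$ which determine the integral invariants of its products with groups of type $F$ must determine the sets $\Delta^n(G;\ord_p)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Berk} V. G. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. 33, Amer. Math. Soc., 1990.

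\bibitem{BB} M. Bestvina and N. Brady, Morse theory and finiteness properties of groups, Invent. Math. 129 (1997), 445--470.

\bibitem{BG} R. Bieri and R. Geoghegan, Sigma invariants of direct products of groups, Groups Geom. Dyn. 4 (2010), 251--261; arXiv:0808.0013.

\bibitem{BGr} R. Bieri and J. R. J. Groves, The geometry of the set of characters induced by valuations, J. Reine Angew. Math. 347 (1984), 168--195.

\bibitem{BNS} R. Bieri, W. D. Neumann and R. Strebel, A geometric invariant of discrete groups, Invent. Math. 90 (1987), 451--477.

\bibitem{BR} R. Bieri and B. Renz, Valuations on free resolutions and higher geometric invariants of groups, Comment. Math. Helv. 63 (1988), 464--497.

\bibitem{Brown} K. S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem{Fisher} S. P. Fisher, Improved algebraic fibrings, Compos. Math. 160 (2024); arXiv:2112.00397.

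\bibitem{Gehrke} R. Gehrke, The higher geometric invariants for groups with sufficient commutativity, Comm. Algebra 26 (1998), 1097--1115.

\bibitem{Geo} R. Geoghegan, \emph{Topological methods in group theory}, Graduate Texts in Mathematics 243, Springer, 2008.

\bibitem{Ingleton} A. W. Ingleton, The Hahn-Banach theorem for non-Archimedean-valued fields, Proc. Cambridge Philos. Soc. 48 (1952), 41--45.

\bibitem{KM} P. H. Kropholler and A. Martino, Graph-wreath products and finiteness conditions, J. Pure Appl. Algebra 220 (2016), 422--434.

\bibitem{RK} R. Kropholler, Constructing groups of type $FP_2$ over fields but not over the integers, arXiv:2102.13509.

\bibitem{LL} Yongqiang Liu and Yuan Liu, Bieri-Neumann-Strebel-Renz invariants and tropical varieties of integral homology jump loci, arXiv:2502.16026.

\bibitem{MMVW} J. Meier, H. Meinert and L. VanWyk, Higher generation subgroup sets and the $\Sigma$-invariants of graph groups, Comment. Math. Helv. 73 (1998), 22--44.

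\bibitem{PS} S. Papadima and A. I. Suciu, Toric complexes and Artin kernels, Adv. Math. 220 (2009), 441--477.

\bibitem{Schutz} D. Sch\"utz, On the direct product conjecture for sigma invariants, Bull. Lond. Math. Soc. 40 (2008), 675--684.

\bibitem{Sikorav} J.-C. Sikorav, \emph{Homologie de Novikov associ\'ee \`a une classe de cohomologie r\'eelle de degr\'e un}, Th\`ese d'\'Etat, Universit\'e Paris-Sud, 1987.

\bibitem{Suciu} A. I. Suciu, Sigma-invariants and tropical varieties, Math. Ann. 380 (2021); arXiv:2010.07499.

\bibitem{Zel} D. Zelinsky, Every linear transformation is a sum of nonsingular ones, Proc. Amer. Math. Soc. 5 (1954), 627--630.

\end{thebibliography}

\end{document}
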